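\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\vertiii}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp rates and normal deviations in the averaging principle for rough slow-fast systems}
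\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inahama proved the strong averaging principle, without a rate, for slow-fast systems whose slow component is driven by a random rough path of level 3. We determine the rate for geometric rough paths of any level. If the driver has regularity $H$, the rate is $\min\{1/2,H\}$ for Lipschitz coefficients. It is $\min\{1/2,(1+\theta)H\}$ when their gradients in the fast variable are $\theta$-H\"older continuous. These exponents are optimal for all $H\in(0,1)$ and $\theta\in(0,1]$. For fractional Brownian rough paths, the classical rate $1/2$ holds in the whole range $H>1/4$ if these gradients are Lipschitz, and also for merely Lipschitz coefficients if the fast noise is bounded and non-degenerate. We also prove a central limit theorem and show that it can fail at $H=1/4$.
\end{abstract}

\section{Introduction}

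Let $w$ be a Brownian motion (BM) and let $B$ be an independent random signal. We study the slow-fast system
\begin{equation}\label{SF}
\left\{
\begin{array}{lll}
X^\ve_t&=&x_0+\int_0^t f(X^\ve_s,Y^\ve_s)ds+\int_0^t\sigma(X^\ve_s)dB_s,\\[3pt]
Y^\ve_t&=&y_0+\ve^{-1}\int_0^t g(X^\ve_s,Y^\ve_s)ds+\ve^{-1/2}\int_0^t h(X^\ve_s,Y^\ve_s)dw_s,
\end{array}\right.
\end{equation}
where $0<\ve\le1$. Suppose that the second equation has a unique invariant law $\mu^x$ when the slow variable is held at $x$. Khas'minski\u{\i}'s averaging principle \cite{khas} then predicts that $X^\ve$ approaches the solution of
\begin{equation}\label{AV}
\bar X_t=x_0+\int_0^t\bar f(\bar X_s)ds+\int_0^t\sigma(\bar X_s)dB_s,
\qquad \bar f(x):=\int f(x,y)\mu^x(dy).
\end{equation}
When $B$ is a BM and the coefficients are regular, the error has order $\ve^{1/2}$ and satisfies a central limit theorem. See \cite{rsx,rx}, which also treat H\"older coefficients.

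For fractional BM with Hurst parameter $H>1/2$ the picture is similar. Hairer and Li \cite{hl} proved averaging and allowed $\sigma$ to depend on the fast variable. For \eqref{SF}, the rate $1/2$ was recently obtained by He, Mao, Sun and Xie \cite{hmsx} and by Long \cite{long}, and normal deviations were studied by Yang and Xu \cite{yx26}. These three papers use the Poisson equation of the fast motion.

For $H<1/2$, the slow equation is a rough differential equation (RDE) driven by a rough path (RP). Averaging for RPs of level 2 was proved by Pei, Inahama and Xu \cite{pix} and by Inahama \cite{ina2}. Related systems are treated in \cite{phsx,llpx,llpx26}, and the introduction of \cite{ina3} reports a work giving a rate at level 2, which we have not been able to consult. Inahama \cite{ina3} then reached level 3, which covers $H\in(1/4,1/3]$. He proved $L^p$-convergence in H\"older norm, without a rate. Large and moderate deviations at level 3 are studied in \cite{yx25}. We know of no earlier rate or central limit theorem for $X^\ve-\bar X$ beyond level 2.

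The purpose of this paper is to find the exact rate at every level. It is
\[
\rho=\min\{1/2,\ (1+\theta)H\},
\]
where $H$ is the regularity of $B$ and $\theta\in[0,1]$ is the H\"older exponent of $\nabla_y(f,g,h)$. The value $\theta=0$ corresponds to the Lipschitz assumptions of \cite{ina3}. If the fast noise is bounded and non-degenerate, Lipschitz coefficients already allow every $\theta<1$. We need no more smoothness of $\sigma$ and no more dissipativity than \cite{ina3}. We also allow $g$ to grow super-linearly in $y$, a relaxation suggested in \cite[Remark 2.4]{ina3}. When $(1+\theta)H>1/2$ and $\bar f$ is $C^1$, we identify the limit of $\ve^{-1/2}(X^\ve-\bar X)$.

The two terms in $\rho$ have different origins. The first is the usual random fluctuation. The second is a bias, caused by $Y^\ve$ lagging behind $X^\ve$ by a time of order $\ve$. At a fixed time this bias has size $\ve^H$. Its linear part nearly telescopes when integrated in time, which leaves $\ve^{(1+\theta)H}$. To separate the two effects, we compare $Y^\ve$ with the fast motion driven by $\bar X$, a path which is deterministic once $B$ is given.

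The paper is organized as follows. Section \ref{sec2} states the assumptions and the theorems. Section \ref{sec3} contains all the RP theory we need. Section \ref{sec4}, the core of the paper, studies the fast equation along a prescribed slow path. The theorems are proved in Section \ref{sec5}, and their optimality in Section \ref{sec6}.

\bigskip\noindent{\bf Notation:}
The time interval is $[0,T]$. Positive constants $c,C$ may change from line to line and may depend on an integrability exponent $p$. They never depend on $\ve$.
\begin{itemize}
\item For a path $\varphi$ we write $\varphi_{s,t}=\varphi_t-\varphi_s$. For paths and for functions on $\R^n$, $\|\cdot\|_\infty$ is the sup-norm and $\|\cdot\|_\beta$ is the $\beta$-H\"older seminorm. The H\"older space on $[0,T]$ is $\cC^\beta$. Norms of random variables are written $\|\cdot\|_{L^p}$.
\item Diffusion coefficients carry the Hilbert--Schmidt norm, and endomorphisms of $\R^m$ the operator norm.
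\item Fix $\alpha\in(0,1)$ and put $k=\lfloor1/\alpha\rfloor$. The space $G\Omega_\alpha(\R^d)$ of geometric RPs $B=(B^1,\dots,B^k)$ is the $\alpha$-H\"older closure of the lifts of Lipschitz paths \cite{fv}. We put $\vertiii{B}_\alpha=\sum_i\|B^i\|_{i\alpha}^{1/i}$.
\item With the supremum over partitions $\mathcal P$ of $[s,t]$, put
\[
\omega_B(s,t)=\sum_{i=1}^k\sup_{\mathcal P}\sum_{[u,v]\in\mathcal P}|B^i_{u,v}|^{1/(i\alpha)}\ \le\ k\vertiii{B}_\alpha^{1/\alpha}(t-s).
\]
This function is continuous and superadditive. Let $N(B)\ge1$ be the least number of intervals with $\omega_B\le1$ into which $[0,T]$ can be divided.
\end{itemize}

\section{Assumptions and main results}\label{sec2}

We work on a filtered probability space satisfying the usual conditions and write $\E_s=\E[\,\cdot\mid\cF_s]$. The process $w$ is a finite-dimensional $\{\cF_t\}$-BM. The driver $B$ is an $\cF_0$-measurable random element of $G\Omega_\alpha(\R^d)$. Any independent pair $(B,w)$ can be realized in this way.

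In \eqref{SF}, $(X^\ve,Y^\ve)$ takes values in $\R^m\times\R^n$ and $(x_0,y_0)$ is deterministic. The first equation is an RDE (see Section \ref{sec3}) and the second is an It\^o equation. We assume the following throughout.

\medskip\noindent{\bf (H1)} $\sigma$ is of class $C^{k+1}_{\rm b}$.

\smallskip\noindent{\bf (H2)} $f$ is a bounded Lipschitz function.

\smallskip\noindent{\bf (H3)} $h$ is a Lipschitz function.

\smallskip\noindent{\bf (H4)} $g$ is locally Lipschitz, and $|g(x,y)-g(x',y)|\le C|x-x'|$ for all $x,x',y$.

\smallskip\noindent{\bf (H5)} For some $\gamma_0>0$ and all $x,y,y'$,
\[
2\la y-y',g(x,y)-g(x,y')\ra+|h(x,y)-h(x,y')|^2\le-\gamma_0|y-y'|^2 .
\]

The rate depends on a further condition indexed by $\theta\in[0,1]$. Condition ${\bf (R_0)}$ is empty. For $\theta>0$ it reads as follows.

\medskip\noindent${\bf (R_\theta)}$ At least one of the following holds.
\begin{itemize}
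\item[(a)] $F=(f,g,h)$ is differentiable in $y$ and, for some $\nu\ge0$,
\[
|\nabla_yF(z)-\nabla_yF(z')|\le C(1+|z|+|z'|)^\nu|z-z'|^\theta,\qquad z,z'\in\R^{m+n}.
\]
If $\nu>0$, we also require $h$ to be bounded.
\item[(b)] $\theta<1$, $g$ is Lipschitz, $h$ is bounded and $hh^*\ge c\,\Id$.
\end{itemize}

Fix $H$ with $\alpha\le H\le(2\alpha)\wedge1$. There are two conditions on the driver.

\medskip\noindent{\bf (A)} For every $p<\infty$, $\vertiii{B}_\alpha\in L^p$ and $\|B^1_{s,t}\|_{L^p}\le C(t-s)^H$.

\smallskip\noindent{\bf (E)} $\E[e^{\lambda N(B)}]<\infty$ for every $\lambda>0$.

\medskip\noindent
If $H=\alpha$, the second half of {\bf (A)} follows from the first.

\begin{theorem}\label{thm.rate}
Assume {\bf (A)}, {\bf (H1)}--{\bf (H5)} and ${\bf (R_\theta)}$ for some $\theta\in[0,1]$. Let $0<\beta<\alpha\wedge\frac12$ and $\rho=\min\{\frac12,(1+\theta)H\}$. There is $c_*>0$ such that, for every $p\in[1,\infty)$,
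\begin{equation}\label{main}
\bigl\|\,e^{-c_*N(B)}\|X^\ve-\bar X\|_\beta\bigr\|_{L^p}\le C\ve^\rho,\qquad0<\ve\le1 .
\end{equation}
The family $\ve^{-\rho}\|X^\ve-\bar X\|_\beta$ is bounded in probability, and $\E[\|X^\ve-\bar X\|_\beta^p]\to0$. If {\bf (E)} also holds, then
\begin{equation}\label{main2}
\E[\|X^\ve-\bar X\|_\beta^p]^{1/p}\le C\ve^\rho .
\end{equation}
\end{theorem}

Let $Y^x$ be the stationary solution of the frozen equation $dY=g(x,Y)dr+h(x,Y)dw$, and put
\[
Q(x)=\int_\R{\rm Cov}\bigl(f(x,Y^x_r),f(x,Y^x_0)\bigr)dr .
\]
Let $\bar J$ solve the linear RDE $d\bar J=\sum_i\nabla\sigma_i(\bar X)\bar J\,dB^{(i)}$ with $\bar J_0=\Id$. Here $\sigma_i$ is the $i$th column of $\sigma$ and $B^{(i)}$ is the $i$th coordinate of the driver.

\begin{theorem}\label{thm.clt}
Assume {\bf (A)}, {\bf (H1)}--{\bf (H5)} and ${\bf (R_\theta)}$ with $(1+\theta)H>\frac12$. Assume also that $\bar f$ is $C^1$. Then, for $0<\beta<\alpha\wedge\frac12$, the pair $(B,\ve^{-1/2}(X^\ve-\bar X))$ converges in law in $G\Omega_\alpha(\R^d)\times\cC^\beta$ to $(B,U)$, where
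\begin{equation}\label{limit}
U_t=\bar J_t\int_0^t\bar J_u^{-1}\bigl\{\nabla\bar f(\bar X_u)U_u\,du+Q(\bar X_u)^{1/2}d\hat w_u\bigr\}
\end{equation}
and $\hat w$ is an $m$-dimensional BM independent of $B$.
\end{theorem}

Equation \eqref{limit} is the variation-of-constants form of
\[
dU=\nabla\bar f(\bar X)U\,dt+\nabla\sigma(\bar X)U\,dB+Q(\bar X)^{1/2}d\hat w .
\]
Conditionally on $B$, its solution is a centred Gaussian process.

\begin{example}
Let $B$ be the fractional Brownian RP with Hurst parameter $H\in(1/4,1)$, and take $\alpha<H$ close to $H$. Then {\bf (A)} holds with this $H$ \cite[Chapter 15]{fv}. Condition {\bf (E)} follows from the tail estimate of Cass, Litterer and Lyons \cite{cll}, which gives $\PP(N(B)>r)\le C\exp(-cr^{1+c})$. (For $H>1/2$, Fernique's theorem suffices.) So \eqref{main2} always holds with $\rho=H\wedge\frac12$. It holds with $\rho=\frac12$ under (a) with $\theta=1$, and also under the non-degeneracy condition (b).
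\end{example}

\begin{remark}
Theorem \ref{thm.rate} with $\theta=0$ contains \cite[Theorem 2.1]{ina3}. The assumptions there imply ours, with any $H=\alpha\in(1/4,\alpha_0)$ and with our $g$ equal to the It\^o drift $\tilde g$ of that paper. The system in \cite{ina3} is defined through a joint lift of $B$ and $w$. By Lemma 5.3 and Propositions 5.5 and 5.6 there, its solution solves \eqref{SF}.
\end{remark}

\begin{remark}
Section \ref{sec6} shows that $\rho$ cannot be increased, that Theorem \ref{thm.clt} can fail whenever $(1+\theta)H\le1/2$, and that \eqref{main2} can fail without {\bf (E)}. For $(1+\theta)H\le1/2$ we compute the limit of the rescaled error only in an example. We keep two restrictions of \cite{ina3}. First, $f$ is bounded, whereas \cite{long,llpx26} allow linear growth. Second, $\sigma$ does not depend on $y$. For $H<1/2$, such dependence typically produces a divergent term of order $\ve^{H-1/2}$; see \cite{hl22}.
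\end{remark}

\section{Rough differential equations with a drift path}\label{sec3}

This section is deterministic. Put $\omega(s,t)=\omega_B(s,t)+t-s$ and $N=N(B)$. For $\chi>0$, continuity and superadditivity allow us to divide $[s,t]$ into at most $1+\omega(s,t)/\chi$ intervals with $\omega\le\chi$. Hence $[0,T]$ can be divided into at most $C_\chi N$ such intervals. Fix $0<\kappa<(k+1)\alpha-1$, and note that $\kappa<\alpha$.

\subsection{Facts from rough path theory}

We use two results from \cite[Chapter 10]{fv}.
\begin{itemize}
\item[(F1)] The following operations extend continuously from Lipschitz drivers to $G\Omega_\alpha$: solving an equation with $C^{k+1}_{\rm b}$ vector fields, integrating a $C^k_{\rm b}$ one-form, and solving a linear equation. The outputs of the first two are again RPs, jointly with the driver.
\item[(F2)] (Euler estimate.) Let $z$ be a Lipschitz path whose iterated integrals satisfy $|Z^{\bf i}_{s,t}|\le C\omega(s,t)^{|{\bf i}|\alpha}$ for all words with $|{\bf i}|\le k$. Let $d\Theta=\sum_jV_j(\Theta)dz^j$ with $V_j\in C^k_{\rm b}$. Then
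\[
\Bigl|\Theta_{s,t}-\sum_{1\le|{\bf i}|\le k}V_{\bf i}(\Theta_s)Z^{\bf i}_{s,t}\Bigr|\le C\omega(s,t)^{1+\kappa}\qquad\text{if }\omega(s,t)\le1,
\]
where $V_{i_1\cdots i_l}=V_{i_1}\cdots V_{i_l}\Id$. The constant does not depend on the Lipschitz norm of $z$.
\end{itemize}

Let $\cM$ be the set of paths in $\R^m$ which start at $0$ and have Lipschitz constant at most $\|f\|_\infty$. We give it the uniform topology. For $M,\bar M\in\cM$, the joint lift $Z$ of $z=(B,M,\bar M)$ is defined as follows. Call the coordinates of $(M,\bar M)$ drift letters. Words without drift letters are given by $B$. For a drift letter $j$, put recursively
\[
Z^{{\bf i}j{\bf i}'}_{s,t}=\int_s^tZ^{\bf i}_{s,u}Z^{{\bf i}'}_{u,t}\,dz^j_u .
\]
For Lipschitz $B$ this identity is Fubini's theorem. Induction gives
\begin{equation}\label{mixed}
|Z^{\bf i}_{s,t}|\le C(t-s)\,\omega(s,t)^{(|{\bf i}|-1)\alpha}\qquad\text{if ${\bf i}$ contains a drift letter.}
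\end{equation}
It also shows that these coordinates depend continuously on $(B,M,\bar M)$ in the sup-norm. By interpolation with \eqref{mixed}, the map $(B,M,\bar M)\mapsto Z$ is continuous into $G\Omega_\alpha$.

We denote by $X(B,M)$ the solution of $dX=dM+\sigma(X)dB$, $X_0=x_0$, driven by this lift. It coincides with the controlled path solution. The first equation of \eqref{SF} means that $X^\ve=X(B,\int_0^\cdot f(X^\ve_s,Y^\ve_s)ds)$, and \eqref{AV} is understood in the same way.

\subsection{The difference of two solutions}

We now linearize the equation for the difference. In the Young case, such a linearization is used in \cite{hmsx}. The additional point here is (iv), which says that a change of the drift affects the fundamental matrix only to an order greater than one.

\begin{proposition}\label{prop.J}
There are constants $\chi,c_0,C>0$ and a continuous non-anticipating map $(B,M,\bar M)\mapsto J$, with values in the continuous paths of invertible matrices, such that the following hold for $X=X(B,M)$, $\bar X=X(B,\bar M)$ and $s\le t$.
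\begin{itemize}
\item[\rm(i)] $X_t-\bar X_t=J_t\int_0^tJ_u^{-1}d(M-\bar M)_u$.
\item[\rm(ii)] $|J_tJ_s^{-1}|\le2$ if $\omega(s,t)\le\chi$. Moreover, $|J_t^{\pm1}|\le e^{c_0N}$.
\item[\rm(iii)] $|X_{s,t}|+e^{-c_0N}|J^{\pm1}_t-J^{\pm1}_s|\le C\{|B^1_{s,t}|+\omega(s,t)^{(2\alpha)\wedge1}+\omega(s,t)\}$.
\item[\rm(iv)] If $J'$ corresponds to $(B,M',\bar M)$ and $M'=M$ on $[0,s]$, then
\[
|J_t^{-1}-(J'_t)^{-1}|\le Ce^{c_0N}\omega(s,t)^{1+\kappa}.
\]
\end{itemize}
If $M=\bar M$, then $J$ solves $dJ=\sum_i\nabla\sigma_i(\bar X)J\,dB^{(i)}$ with $J_0=\Id$.
\end{proposition}

\begin{proof}
The functions $S_i(x,\bar x)=\int_0^1\nabla\sigma_i(\bar x+\tau(x-\bar x))d\tau$ are of class $C^k_{\rm b}$. Let $A$ be the RP integral $\sum_i\int S_i(X,\bar X)dB^{(i)}$. Define $J$ by $dJ=(dA)J$, $J_0=\Id$. Its inverse solves $dJ^{-1}=-J^{-1}dA$. By (F1), both depend continuously on $(B,M,\bar M)$. For Lipschitz $B$ we have
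\[
d(X-\bar X)=(dA)(X-\bar X)+d(M-\bar M).
\]
This gives (i), which extends to all $B$ by continuity.

Still for Lipschitz $B$, fix $s$ and put $\Theta_t=(X_t,\bar X_t,J_tJ_s^{-1},J_sJ_t^{-1})$. This path solves an autonomous equation driven by $z$. Its vector fields become $C^k_{\rm b}$ after a cut-off outside the set where both matrices have norm at most $3$. By (F2), the solution of the cut-off equation moves by at most $C\omega(s,t)^\alpha$ on $[s,t]$. Choose $\chi\le1/2$ so that this is at most $1$ when $\omega(s,t)\le2\chi$. On such intervals the cut-off has no effect, both matrices have norm at most $2$, and (F2) holds for $\Theta$. By approximation, the last two statements hold for every $B$ when $\omega(s,t)\le\chi$.

Multiplying over at most $C_\chi N$ intervals gives (ii). If $\omega(s,t)\le\chi$, then (iii) is read off from the Euler expansion. For (iv), compare the expansions of $J_sJ_t^{-1}$ and $J_s(J'_t)^{-1}$. Their coefficients are the same, and the words without drift letters give the same terms. A single drift letter has coefficient zero in this component. Every other word contributes $O(\omega(s,t)^{1+\alpha})$ by \eqref{mixed}.

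If $\omega(s,t)>\chi$, the bounds on $J$ in (iii) and (iv) follow from (ii). Subdividing $[s,t]$ gives $|X_{s,t}|\le C\omega(s,t)$.
\end{proof}

\section{The fast equation along a prescribed slow path}\label{sec4}

\subsection{Consequences of dissipativity}

By {\bf (H3)}--{\bf (H5)} and Young's inequality, there are $q>2$ and $\gamma>0$ such that
\begin{align}
&2\la y-y',g(x,y)-g(x',y')\ra+(q-1)|h(x,y)-h(x',y')|^2\notag\\
&\hspace{5cm}\le-\gamma|y-y'|^2+C|x-x'|^2,\label{d1}\\
&2\la y,g(x,y)\ra+(q-1)|h(x,y)|^2\le-\gamma|y|^2+C(1+|x|^2).\label{d2}
\end{align}
If $h$ is bounded, \eqref{d2} holds for every $q$, with $C$ depending on $q$. In case (a), differentiating {\bf (H5)} also gives, for all $v,a,b$,
\begin{equation}\label{d3}
2\la v,\nabla_yg(x,y)v+a\ra+(q-1)|\nabla_yh(x,y)v+b|^2\le-\gamma|v|^2+C(|a|^2+|b|^2).
\end{equation}

For a continuous adapted input $\xi$, the equation
\begin{equation}\label{fast}
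dY_t=\ve^{-1}g(\xi_t,Y_t)dt+\ve^{-1/2}h(\xi_t,Y_t)dw_t
\end{equation}
has locally Lipschitz coefficients, and by \eqref{d2} its solution does not explode. If $Y'$ is a solution with input $\xi'$, It\^o's formula gives
\begin{align}
\E|Y_t-Y'_t|^2&\le e^{-\gamma(t-s)/\ve}\E|Y_s-Y'_s|^2+\frac C\ve\int_s^te^{-\gamma(t-u)/\ve}\E|\xi_u-\xi'_u|^2du,\label{contr}\\
\E|Y_t|^2&\le\E|Y_0|^2+C\bigl(1+\sup_{u\le t}\E|\xi_u|^2\bigr).\label{mom}
\end{align}
Analogous bounds hold in $L^q$, and conditionally on $\cF_0$.

A \emph{history} is a bounded continuous deterministic path $\psi\colon(-\infty,0]\to\R^m$. Take $\ve=1$, input $\psi$ and a two-sided BM. By the $L^q$ bounds, the solutions started from $0$ at time $-R$ converge as $R\to\infty$. The limit $Y^\psi$ is the unique solution on $(-\infty,0]$ which is bounded in $L^q$. A constant history $x$ gives the stationary process $Y^x$, whose law at each time is the unique invariant measure $\mu^x$. By \eqref{contr}, $\|Y_0^x-Y_0^{x'}\|_{L^2}\le C|x-x'|$. Hence $\bar f$ is bounded and Lipschitz. The covariance defining $Q(x)$ is continuous in $x$ and bounded by $C(1+|x|)e^{-c|r|}$, so $Q$ is continuous.

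For a path $V$ on $(-\infty,0]$, put $[V]_\lambda=\sup_{r\le0}e^{\lambda r}|V_r|$. The next lemma is a variant of the stochastic Gronwall inequality.

\begin{lemma}\label{lem.diss}
Let $dV=a\,dr+b\,dw$ on $(-\infty,0]$, with $V$ bounded in $L^q$. Suppose that
\[
2\la V,a\ra+(q-1)|b|^2\le-\gamma|V|^2+\eta^2
\]
for a continuous adapted process $\eta\ge0$. Then, for $0<\lambda\le\gamma/4$ and $1\le p<q$,
\[
\|[V]_\lambda\|_{L^p}\le C_\lambda\|[\eta]_{\lambda/2}\|_{L^p}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and Young's inequality, the drift of $|V|^q$ is at most $-\frac{q\gamma}4|V|^q+C\eta^q$. So on $[-R,0]$, the process $e^{q\lambda r}|V_r|^q$ is bounded by a local martingale starting at zero plus the increasing process
\[
e^{-q\lambda R}|V_{-R}|^q+C\int_{-R}^re^{q\lambda u}\eta_u^q\,du .
\]
The integral is at most $C_\lambda[\eta]_{\lambda/2}^q$. Apply Lenglart's inequality \cite[Proposition IV.4.7]{ry} with exponent $p/q<1$, and let $R\to\infty$.
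\end{proof}

\subsection{Linear response}

The bias produced by a history $\psi$ is
\[
\Pi(\psi)=\E f(\psi_0,Y_0^\psi)-\bar f(\psi_0).
\]
Lemma \ref{lem.diss} and \eqref{d1} show that, for small $\lambda$,
\begin{equation}\label{Pi0}
|\Pi(\psi)|\le C[\psi-\psi_0]_\lambda .
\end{equation}
Under ${\bf (R_\theta)}$ with $\theta>0$, we expand $\Pi$ to first order. We expand in the coefficients, viewed as functions of $y$, so that no derivative in $x$ is needed. Put
\[
\begin{array}{lll}
G(x)=(g,h)(x,\cdot),&\|\varphi\|_*=\sup_y(1+|y|)^{-\nu}|\nabla\varphi(y)|&\text{in case (a)},\\[3pt]
G(x)=(g,\tfrac12hh^*)(x,\cdot),&\|\varphi\|_*=\|\varphi\|_\infty+\|\varphi\|_{1-\theta}&\text{in case (b)}.
\end{array}
\]
Below, $K$ denotes a quantity bounded by a fixed polynomial in $|x|$, $|x'|$ and $\|\psi\|_\infty$. In both cases,
\begin{equation}\label{G}
\|G(x)-G(x')\|_\infty\le C|x-x'|,\qquad\|G(x)-G(x')\|_*\le K|x-x'|^\theta .
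\end{equation}
In case (b), this uses $|x-x'|\wedge|y-y'|\le|x-x'|^\theta|y-y'|^{1-\theta}$.

Let $\cX$ be the space of paths $(\Phi_r)_{r\le0}$ of functions of $y$, with the same target as $G(x)$, which are bounded and continuous for $\|\cdot\|_\infty+\|\cdot\|_*$. Put
\[
|\Phi|_0=\sup_{r\le0}e^{\lambda r}\|\Phi_r\|_\infty,\qquad|\Phi|_*=\sup_{r\le0}e^{\lambda r}\|\Phi_r\|_* .
\]

\begin{proposition}\label{prop.L}
Assume ${\bf (R_\theta)}$ with $\theta>0$. If $\lambda>0$ is small enough, there are linear maps $L_x\colon\cX\to\R^m$, $x\in\R^m$, such that
\begin{align}
|L_x\Phi|&\le C|\Phi|_0,\label{L1}\\
\bigl|\Pi(\psi)-L_{\psi_0}\bigl(G(\psi_\cdot)-G(\psi_0)\bigr)\bigr|&\le K[\psi-\psi_0]_\lambda^{1+\theta},\label{L2}\\
|L_x\Phi-L_{x'}\Phi|&\le K\bigl(|x-x'|^\theta|\Phi|_0+|x-x'|\,|\Phi|_*\bigr).\label{L3}
\end{align}
\end{proposition}

In both proofs of \eqref{L2} we write $x=\psi_0$ and $\delta=[\psi-x]_\lambda$.

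\begin{proof}[Proof in case (a)]
Take $\lambda\le\gamma/40$ and $p\in(2,q)$. For $\Phi=(\Phi^g,\Phi^h)$, let $V=V^{x,\Phi}$ be the $L^q$-bounded solution on $(-\infty,0]$ of
\begin{equation}\label{lin}
dV=\{\nabla_yg(x,Y^x)V+\Phi^g_r(Y^x)\}dr+\{\nabla_yh(x,Y^x)V+\Phi^h_r(Y^x)\}dw .
\end{equation}
By \eqref{d3}, it is constructed like $Y^\psi$ and is unique. Define
\[
L_x\Phi=\E[\nabla_yf(x,Y^x_0)V_0].
\]
Lemma \ref{lem.diss} gives $\|[V]_{2\lambda}\|_{L^p}\le C|\Phi|_0$, and hence \eqref{L1}.

Put $W=(1+|x|+|x'|+|\psi|+|Y^x|+|Y^{x'}|+|Y^\psi|)^\nu$, omitting the terms that do not occur in the estimate at hand. Every moment of $[W]_\lambda$ is bounded by some $K$. For $\nu>0$ this follows from Lemma \ref{lem.diss}, since \eqref{d2} then holds for all $q$.

For \eqref{L2}, take $\Phi=G(\psi_\cdot)-G(x)$ and $\Delta=Y^\psi-Y^x$. Lemma \ref{lem.diss} gives $\|[\Delta]_{2\lambda}\|_{L^p}\le C\delta$. The process $\Delta-V$ solves \eqref{lin} with the forcing term $\Phi_r(Y^x)$ replaced by
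\[
(g,h)(\psi,Y^\psi)-(g,h)(\psi,Y^x)-\nabla_y(g,h)(x,Y^x)\Delta .
\]
This is bounded by $\eta=CW(|\psi-x|+|\Delta|)^\theta|\Delta|$. Since $1+\theta<p$, H\"older's inequality gives $\|[\eta]_{5\lambda}\|_{L^1}\le K\delta^{1+\theta}$. By \eqref{d3} and Lemma \ref{lem.diss} in $L^1$, we get $\E|\Delta_0-V_0|\le K\delta^{1+\theta}$. Also,
\[
|\Pi(\psi)-\E[\nabla_yf(x,Y_0^x)\Delta_0]|\le C\E[W_0|\Delta_0|^{1+\theta}]\le K\delta^{1+\theta}.
\]
As $\nabla_yf$ is bounded, \eqref{L2} follows.

For \eqref{L3}, let $V'=V^{x',\Phi}$ and $\Delta'=Y^x-Y^{x'}$, so that $\|[\Delta']_{2\lambda}\|_{L^p}\le C|x-x'|$. Then $V-V'$ solves \eqref{lin} with a forcing term bounded by
\[
\eta'=CW\bigl\{(|x-x'|+|\Delta'|)^\theta|V'|+\|\Phi_r\|_*|\Delta'|\bigr\}.
\]
By H\"older's inequality, $\|[\eta']_{5\lambda}\|_{L^1}$ is bounded by the right side of \eqref{L3}. By Lemma \ref{lem.diss}, so is $\E|V_0-V'_0|$. Finally, $|L_x\Phi-L_{x'}\Phi|\le C\E|V_0-V'_0|+C\E\eta'_0$.
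\end{proof}

\begin{proof}[Proof in case (b)]
Write $f_x=f(x,\cdot)$ and $\cD=(\nabla,\nabla^2)$. The frozen semigroup $P^x_t$ has generator $G(x)\cdot\cD$.

\emph{Step 1: smoothing.} We claim that, for bounded $\varphi$ and uniformly in $x$,
\begin{equation}\label{sch}
\|\cD P^x_t\varphi\|_\infty\le\Lambda(t)\|\varphi\|_*,\qquad\|\cD P_t^xf_x\|_*\le\Lambda(t),\qquad\Lambda(t):=C(t\wedge1)^{c-1}e^{-ct}.
\end{equation}
We use Brandt's interior Schauder estimate \cite{brandt}. Consider a classical solution $u$ of a uniformly parabolic equation $\partial_su+a\cdot\nabla^2u+b\cdot\nabla u=0$ on $[0,1]\times\{|v|\le1\}$, with coefficients that are bounded and uniformly Lipschitz in space. Then the $C^{2,1-\theta}$-norm of $u(0,\cdot)$ on $\{|v|\le1/2\}$ is at most $C\sup|u|$. The constant does not depend on the time regularity of the coefficients. As in \cite{kp}, we handle the unbounded drift by moving along its flow.

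Let $\eta\in(0,1]$, $y\in\R^n$ and $R=\frac12\sqrt{t\wedge1}$. Let $\dot z_s=g(x,z_s)$ with $z_0=y$, and put $\tilde\varphi=P^x_{t-R^2}\varphi$. By \eqref{contr}, $\|\tilde\varphi\|_\eta\le Ce^{-ct}\|\varphi\|_\eta$. On $[0,R^2]\times\{|v|\le R\}$, consider
\[
u(s,v)=P^x_{t-s}\varphi(z_s+v)-\tilde\varphi(z_{R^2}).
\]
By ellipticity and interior regularity, it is a classical solution of
\[
\partial_su+\tfrac12hh^*(x,z_s+v)\cdot\nabla^2u+\{g(x,z_s+v)-g(x,z_s)\}\cdot\nabla u=0 .
\]
Start the frozen diffusion from $z_s+v$ at time $s$. Since $g$ is Lipschitz and $h$ is bounded, its mean distance from $z_{R^2}$ at time $R^2$ is at most $CR$. Hence $|u|\le CR^\eta e^{-ct}\|\varphi\|_\eta$. The Schauder estimate for $u(R^2\cdot,R\,\cdot)$ now yields
\[
\|\cD P_t^x\varphi\|_\infty+R^{1-\theta}\|\cD P_t^x\varphi\|_{1-\theta}\le CR^{\eta-2}e^{-ct}\|\varphi\|_\eta .
\]
Here $y$ was arbitrary, and pairs of points at distance at least $R/2$ are handled by the sup-norm bound. The choices $\eta=1-\theta$ and $\eta=1$ give \eqref{sch}.

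\emph{Step 2: the expansion.} Choose $\lambda$ so small that $e^{2\lambda t}\Lambda(t)$ is integrable. Let $\|\varphi\|_*<\infty$. Apply It\^o's formula to $P^x_{-r}\varphi(Y_r^\psi)$ on a compact subinterval of $(-\infty,0)$, and let the interval increase. By \eqref{contr} and \eqref{sch}, we obtain, for any $x$ and $\psi$,
\begin{equation}\label{duh}
\E\varphi(Y_0^\psi)-\mu^x(\varphi)=\int_0^\infty\E\bigl[\bigl((G(\psi_{-t})-G(x))\cdot\cD P_t^x\varphi\bigr)(Y^\psi_{-t})\bigr]dt .
\end{equation}
Applied to shifted histories and to constant histories, this gives
\begin{equation}\label{duh2}
|\E\varphi(Y^\psi_{-t})-\mu^x(\varphi)|\le Ce^{\lambda t}[\psi-x]_\lambda\|\varphi\|_*,\qquad
|\mu^{x'}(\varphi)-\mu^x(\varphi)|\le C|x-x'|\|\varphi\|_* .
\end{equation}
Define
\[
L_x\Phi=\int_0^\infty\mu^x(\Phi_{-t}\cdot\cD P^x_tf_x)\,dt .
\]
Then \eqref{L1} follows from \eqref{sch}. For \eqref{L2}, put $\varphi_t=(G(\psi_{-t})-G(x))\cdot\cD P_t^xf_x$. The norm $\|\cdot\|_*$ is submultiplicative, so $\|\varphi_t\|_*\le K\Lambda(t)e^{\lambda t}\delta^\theta$. By \eqref{duh}, the difference in \eqref{L2} equals $\int_0^\infty\{\E\varphi_t(Y^\psi_{-t})-\mu^x(\varphi_t)\}dt$. By \eqref{duh2}, its norm is at most $K\delta^{1+\theta}$.

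For \eqref{L3}, replacing $\mu^x$ by $\mu^{x'}$ in $L_x\Phi$ costs at most $C|x-x'||\Phi|_*$, again by \eqref{duh2}. The same use of It\^o's formula gives
\[
P_t^xf_x-P_t^{x'}f_{x'}=P_t^x(f_x-f_{x'})+\int_0^tP^x_{t-s}\bigl((G(x)-G(x'))\cdot\cD P_s^{x'}f_{x'}\bigr)ds .
\]
The function $f_x-f_{x'}$ satisfies the bounds in \eqref{G}. So \eqref{sch} implies
\[
\|\cD P_t^xf_x-\cD P_t^{x'}f_{x'}\|_\infty\le K|x-x'|^\theta(\Lambda+\Lambda*\Lambda)(t).
\]
The right side is integrable against $e^{\lambda t}dt$, which proves \eqref{L3}.
\end{proof}

\subsection{Weighted time integrals}

The processes in this subsection are adapted, and continuous except at finitely many deterministic times. They may depend on $\ve$. We call a matrix process $a$ a \emph{weight} if, for every $p<\infty$,
\[
|a_t|\le C,\qquad\|a_t-\E_sa_t\|_{L^p}\le C(t-s)^{1+\kappa}.
\]
A weight is \emph{regular} if also $\|a_{s,t}\|_{L^p}\le C(t-s)^H$ for every $p<\infty$. We call an $\R^m$-valued process $\zeta$ \emph{mixing} if
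\[
|\zeta_t|\le C,\qquad\E_0\zeta_t=0,\qquad\|\E_s\zeta_t\|_{L^2}\le Ce^{-c(t-s)/\ve}.
\]
By interpolation, the last bound then holds in every $L^p$, with another $c$. The constants below depend on $a$ and $\zeta$ only through the constants in these definitions.

The next lemma uses the classical martingale approximation. Exploiting a conditional error of order greater than one is in the spirit of stochastic sewing \cite{le,hl}.

\begin{lemma}\label{lem.mix}
If $a$ is a weight and $\zeta$ is mixing, then for $p\ge2$,
\[
\Bigl\|\int_s^ta_u\zeta_u\,du\Bigr\|_{L^p}\le C\sqrt{\ve(t-s)}\,\Bigl(\sup_u\|a_u\zeta_u\|_{L^p}^{1/2}+\ve^{\kappa/2}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $v=v(u)=\sqrt\ve\,(\lfloor u/\sqrt\ve\rfloor-1)_+$ and $\Xi_u=(\E_va_u)(\zeta_u-\E_v\zeta_u)$. We have $u-v\le2\sqrt\ve$, and either $v=0$ or $u-v\ge\sqrt\ve$. Therefore
\[
\|a_u\zeta_u-\Xi_u\|_{L^p}\le C\ve^{(1+\kappa)/2}+Ce^{-c/\sqrt\ve}\le C\ve^{(1+\kappa)/2}.
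\]
As $\kappa<1$, it suffices to bound $\|\int_s^t\Xi_udu\|_{L^p}$ by $CA\sqrt{\ve(t-s)}$, where $A=\sup_u\|\Xi_u\|_{L^p}^{1/2}$.

The variable $\E_r\Xi_u$ vanishes for $r\le v$. It equals $(\E_va_u)(\E_r\zeta_u-\E_v\zeta_u)$ for $v<r\le u$. So its $L^p$-norm is bounded both by $Ce^{-c(u-r)/\ve}$ and by $A^2$. Taking the geometric mean gives
\[
\|\E_r\Xi_u\|_{L^p}\le CAe^{-c(u-r)/\ve},\qquad r\le u .
\]
The choice $r=u$ settles the case $t-s\le\ve$. Otherwise, divide $[s,t]$ at points $t_j$ into equal intervals of length between $\ve/2$ and $\ve$, and write
\[
\int_s^t\Xi_udu=\E_s\int_s^t\Xi_udu+\sum_j(\E_{t_j}-\E_{t_{j-1}})\int_{t_{j-1}}^t\Xi_udu .
\]
Each term has $L^p$-norm at most $CA\ve$. The sum consists of at most $2(t-s)/\ve$ martingale differences, so Burkholder's inequality completes the proof.
\end{proof}

For the bias we use the dyadic argument of the sewing lemma \cite{gub}. Our exponent is less than one, so we stop the subdivision at scale $\ve$, and this scale determines the result.

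\begin{proposition}\label{prop.bias}
Assume ${\bf (R_\theta)}$. Let $\xi$ be an $\cF_0$-measurable continuous path such that $\|\xi_0\|_{L^p}\le C$ and $\|\xi_{s,t}\|_{L^p}\le C(t-s)^H$ for every $p<\infty$. Let $Y$ solve \eqref{fast} with $\|Y_0\|_{L^2}\le C$. Write
\[
f(\xi_u,Y_u)-\bar f(\xi_u)=\zeta_u+\pi_u,\qquad\pi_u:=\E_0f(\xi_u,Y_u)-\bar f(\xi_u).
\]
Then $\zeta$ is mixing. If $a$ is a regular weight, $0<\rho'<1$ and $\rho'\le(1+\theta)H$, then for every $p<\infty$,
\begin{equation}\label{bias}
\Bigl\|\int_s^ta_u\pi_u\,du\Bigr\|_{L^p}\le C\bigl\{\ve^{\rho'}(t-s)+\ve\wedge(t-s)\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y'$ solve \eqref{fast} on $[s,T]$ with $Y'_s=0$. It is a function of $\xi$ and of the increments of $w$ after time $s$. Hence $\E_sf(\xi_u,Y'_u)=\E_0f(\xi_u,Y'_u)$. By \eqref{contr} and \eqref{mom},
\[
\|\E_s\zeta_u\|_{L^2}\le C\|Y_u-Y'_u\|_{L^2}\le Ce^{-\gamma(u-s)/(2\ve)},
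\]
so $\zeta$ is mixing.

\emph{Step 1: reduction to $\Pi$.} Define random histories by $\psi^u_r=\xi_{(u+\ve r)\vee0}$. Condition on $\cF_0$, rescale time and use \eqref{contr}. This gives
\[
|\pi_u-\Pi(\psi^u)|\le C\min\bigl\{1,\ e^{-\gamma u/(2\ve)}(1+|Y_0|+|\xi_0|)\bigr\}.
\]
The right side has $L^p$-norm at most $Ce^{-cu/\ve}$. So we may replace $\pi_u$ by $\Pi(\psi^u)$ in \eqref{bias}. By Kolmogorov's criterion, $\|\xi\|_\infty$ has bounded moments of all orders, and so do the factors $K$ below. The same criterion gives
\begin{equation}\label{osc}
\|[\psi^u-\xi_u]_\lambda\|_{L^p}\le\sum_{j\ge1}e^{-\lambda(j-1)}\Bigl\|\sup_{-j\le r\le0}|\psi^u_r-\xi_u|\Bigr\|_{L^p}\le C\ve^H .
\end{equation}
For $\theta=0$ the claim now follows from \eqref{Pi0}. For $t-s\le\ve$ it holds because $\Pi$ is bounded. From now on, $\theta>0$ and $t-s>\ve$.

\emph{Step 2: telescoping.} Put $\Phi^u=G(\psi^u_\cdot)-G(\xi_u)$ and $\Phi^{u,v}=\int_u^v\Phi^\tau d\tau$. For fixed $r$, the two terms of $\Phi^\tau_r$ are time shifts of one function. Their integrals cancel except near the endpoints, and
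\[
\Phi^{u,v}_r=\ve\int_r^0\{G(\psi^u_{r'})-G(\psi^v_{r'})\}dr' .
\]
Using \eqref{G} and $e^{\lambda r}\le e^{\lambda r'}$, we obtain
\begin{equation}\label{tele}
\bigl\||\Phi^{u,v}|_0\bigr\|_{L^p}\le C\ve(v-u)^H,\qquad\bigl\||\Phi^{u,v}|_*\bigr\|_{L^p}\le C\ve(v-u)^{\theta H}.
\end{equation}
Set $A_{u,v}=a_uL_{\xi_u}\Phi^{u,v}$. By \eqref{L1}, $\|A_{s,t}\|_{L^p}\le C\ve$. For $u<\tau<v$, we have
\[
A_{u,v}-A_{u,\tau}-A_{\tau,v}=(a_u-a_\tau)L_{\xi_u}\Phi^{\tau,v}+a_\tau(L_{\xi_u}-L_{\xi_\tau})\Phi^{\tau,v}.
\]
So \eqref{L1}, \eqref{L3}, \eqref{tele} and H\"older's inequality imply
\begin{equation}\label{delta}
\|A_{u,v}-A_{u,\tau}-A_{\tau,v}\|_{L^p}\le C\ve(v-u)^{(1+\theta)H}\le C\ve(v-u)^{\rho'}.
\end{equation}

\emph{Step 3: summation.} Put $\ell_j=2^{-j}(t-s)$ and choose $j_0$ with $\ve\le\ell_{j_0}<2\ve$. Let $\Sigma_j$ be the sum of $A_{u,v}$ over the $2^j$ dyadic subintervals of $[s,t]$. By \eqref{delta} and $\rho'<1$,
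\[
\|\Sigma_{j_0}\|_{L^p}\le C\ve+C\ve(t-s)\sum_{j<j_0}\ell_j^{\rho'-1}\le C\ve+C\ve^{\rho'}(t-s).
\]
By \eqref{L1}, $L_x$ commutes with the integral defining $\Phi^{u,v}$. Thus, on an interval $[u,v]$ of length $\ell_{j_0}$,
\[
\int_u^va_\tau\Pi(\psi^\tau)d\tau-A_{u,v}
=\int_u^v\Bigl\{a_\tau\bigl(\Pi(\psi^\tau)-L_{\xi_\tau}\Phi^\tau\bigr)+(a_\tau L_{\xi_\tau}-a_uL_{\xi_u})\Phi^\tau\Bigr\}d\tau .
\]
By \eqref{G} and \eqref{osc}, $|\Phi^\tau|_0$ and $|\Phi^\tau|_*$ have order $\ve^H$ and $\ve^{\theta H}$ in every $L^p$. By \eqref{L1}--\eqref{L3}, the last integrand therefore has $L^p$-norm at most $C\ve^{(1+\theta)H}$. Summing over these intervals proves \eqref{bias}.
\end{proof}

\section{The slow-fast system}\label{sec5}

\subsection{Well-posedness and decoupling}

\begin{proposition}\label{prop.wp}
Assume {\bf (A)} and {\bf (H1)}--{\bf (H5)}. Equations \eqref{SF} and \eqref{AV} have unique continuous adapted solutions. For every $p<\infty$, uniformly in $\ve$ and $s\le t$,
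\[
\bigl\|\|X^\ve\|_\alpha+\|\bar X\|_\alpha\bigr\|_{L^p}\le C,\qquad\|\bar X_{s,t}\|_{L^p}\le C(t-s)^H,\qquad\|Y^\ve_t\|_{L^2}\le C .
\]
\end{proposition}

\begin{proof}
For a continuous adapted $\xi$, let $Y$ solve \eqref{fast} from $y_0$, and put $\mathcal T\xi=X(B,\int_0^\cdot f(\xi_u,Y_u)du)$. By Proposition \ref{prop.J}(iii), $\|\mathcal T\xi\|_\alpha$ is bounded by a polynomial in $\vertiii{B}_\alpha$. Parts (i) and (ii) of that proposition and \eqref{contr} give
\[
\E_0\sup_{u\le t}|(\mathcal T\xi)_u-(\mathcal T\xi')_u|^2\le Ce^{4c_0N}\int_0^t\E_0|\xi_u-\xi'_u|^2du .
\]
Existence and uniqueness follow by Picard iteration and Gronwall's lemma, conditionally on $\cF_0$. The same argument applies pathwise to \eqref{AV}. The bounds follow from Proposition \ref{prop.J}(iii), {\bf (A)} and \eqref{mom}.
\end{proof}

We now drop the superscript $\ve$ and put $D=X-\bar X$. Let $\bar Y$ solve \eqref{fast} with input $\bar X$ and $\bar Y_0=y_0$. Since $\bar X$ is $\cF_0$-measurable, Proposition \ref{prop.bias} applies to $(\bar X,\bar Y)$. It remains to control the feedback term
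\[
F_u=f(X_u,Y_u)-f(\bar X_u,\bar Y_u).
\]
Under {\bf (H5)}, high moments of $Y$ need not be bounded uniformly in $\ve$. We therefore use a pathwise estimate.

\begin{lemma}\label{lem.feed}
There is a random variable $\cE=\cE^\ve\ge0$, with $\PP(\cE>r)\le e^{-r}$ for $r>0$, such that almost surely, for all $s\le t$,
\[
\int_s^t|F_u|du\le C\sqrt{t-s}\,\Bigl(\sup_{u\le t}|D_u|+\sqrt{\ve\cE}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta=Y-\bar Y$ and $v=|\Delta|/(1+|\Delta|^2)^{1/2}$. By It\^o's formula, the concavity of the logarithm and \eqref{d1},
\[
0\le\log(1+|\Delta_t|^2)\le\frac1\ve\int_0^t(-\gamma v_u^2+C|D_u|^2)du+\mathcal N_t .
\]
Here $\mathcal N$ is a continuous local martingale with $\mathcal N_0=0$. By {\bf (H3)}, it satisfies $d\la\mathcal N\ra_t\le C_1\ve^{-1}(v_t^2+|D_t|^2)dt$. Put $b=\gamma/C_1$ and $\cE=\sup_{t\le T}(b\mathcal N_t-\frac12b^2\la\mathcal N\ra_t)$. The maximal inequality for the exponential supermartingale gives the tail bound. Moreover,
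\[
\mathcal N_t\le\frac{\cE}b+\frac\gamma{2\ve}\int_0^t(v_u^2+|D_u|^2)du .
\]
Hence $\int_0^tv_u^2du\le C\int_0^t|D_u|^2du+C\ve\cE$. By {\bf (H2)}, $|F|\le C(|D|+v)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

Let $J$ be the path of Proposition \ref{prop.J} for $M=\int_0^\cdot f(X_u,Y_u)du$ and $\bar M=\int_0^\cdot\bar f(\bar X_u)du$.

\begin{proof}[Proof of Theorem \ref{thm.rate}]
We first check that $a=e^{-c_0N}J^{-1}$ is a regular weight. The bounds on $|a_t|$ and $\|a_{s,t}\|_{L^p}$ follow from Proposition \ref{prop.J}(ii), (iii) and {\bf (A)}. Apply part (iv) with $M'=M_{\cdot\wedge s}$. Then $J'_t$ is $\cF_s$-measurable, so
\[
\|a_t-\E_sa_t\|_{L^p}\le2\|a_t-e^{-c_0N}(J'_t)^{-1}\|_{L^p}\le C(t-s)^{1+\kappa}.
\]
Put $I_t=\int_0^ta_u\{f(\bar X_u,\bar Y_u)-\bar f(\bar X_u)\}du$. Lemma \ref{lem.mix} and Proposition \ref{prop.bias} with $\rho'=\rho$ give $\|I_{s,t}\|_{L^p}\le C\ve^\rho\sqrt{t-s}$ for every $p$. Since $\beta<1/2$, Kolmogorov's criterion yields
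\begin{equation}\label{I}
\bigl\|\|I\|_\beta\bigr\|_{L^p}\le C\ve^\rho .
\end{equation}
So $R=\|I\|_\beta+\sqrt{\ve\cE}$ satisfies $\|R\|_{L^p}\le C\ve^\rho$ for every $p$.

By Proposition \ref{prop.J}(i),
\begin{equation}\label{D}
D_t=J_tJ_s^{-1}D_s+\int_s^tJ_tJ_u^{-1}F_u\,du+e^{c_0N}J_tI_{s,t}.
\end{equation}
Write $D^*_t=\sup_{u\le t}|D_u|$. If $\omega(s,t)\le\chi'\le\chi$, then \eqref{D}, Proposition \ref{prop.J}(ii) and Lemma \ref{lem.feed} give
\[
D_t^*\le2D_s^*+C\sqrt{\chi'}\,D_t^*+Ce^{2c_0N}R .
\]
Choose the constant $\chi'$ so that $C\sqrt{\chi'}\le1/2$. Iterating over at most $C_{\chi'}N$ intervals gives $D_T^*\le e^{CN}R$. Now subtract $D_s$ from \eqref{D}, and use Proposition \ref{prop.J}(ii), (iii) and Lemma \ref{lem.feed} once more. For a constant $c_*$ independent of $p$, we obtain
\[
\|D\|_\beta\le e^{c_*N}(1+\vertiii{B}_\alpha)^{1/\alpha}R .
\]
H\"older's inequality gives \eqref{main}, and also \eqref{main2} under {\bf (E)}. Since $N<\infty$, \eqref{main} implies that $\ve^{-\rho}\|D\|_\beta$ is bounded in probability. Together with the moment bounds of Proposition \ref{prop.wp}, this gives $\E[\|D\|_\beta^p]\to0$.
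\end{proof}

For Theorem \ref{thm.clt} we need the central limit theorem for the frozen diffusion $Y$ with parameter $x$:
\begin{equation}\label{frozenclt}
t^{-1/2}\int_0^t\{f(x,Y_r)-\bar f(x)\}dr\ \Longrightarrow\ {\rm Normal}(0,Q(x))\qquad(t\to\infty).
\end{equation}
By \cite[Theorem 2.1]{bha}, such a limit theorem holds for a stationary ergodic Markov process when the integrand lies in the range of its $L^2$-generator. This is the case here, because $P^x_tf(x,\cdot)-\bar f(x)$ decays exponentially in $L^2(\mu^x)$. By \eqref{contr}, \eqref{frozenclt} extends to every deterministic starting point.

\begin{proof}[Proof of Theorem \ref{thm.clt}]
\emph{Step 1: reductions.} Conditioning on the $\cF_0$-event $\{N\le n_0\}$ preserves the assumptions, and the probability of this event tends to one as $n_0\to\infty$. So we may suppose that $N$ is bounded. Then $J^{-1}$ and $\bar J^{-1}$ are regular weights, and \eqref{main2} holds with $\rho=1/2$. Using it with a slightly larger H\"older exponent, we see that $U^\ve=\ve^{-1/2}D$ is tight in $\cC^\beta$.

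Lemma \ref{lem.feed}, together with the proof of \eqref{I} for $a=\Id$, shows that $\|M-\bar M\|_\infty\to0$ in probability. By the continuity in Proposition \ref{prop.J}, $J^{\pm1}\to\bar J^{\pm1}$ uniformly in probability. Put
\[
\Gamma^\ve_t=\frac1{\sqrt\ve}\int_0^tJ_u^{-1}\{f(X_u,Y_u)-\bar f(X_u)\}du,\qquad
\Gamma_t=\int_0^t\bar J_u^{-1}Q(\bar X_u)^{1/2}d\hat w_u .
\]

\emph{Step 2: the finite-dimensional distributions of $\Gamma^\ve$ converge to those of $\Gamma$, jointly with $B$.} Take a partition $\{s_i\}$ of mesh $\delta$ which contains the times under consideration. On $[s_i,s_{i+1})$, let $Y'$ and $\hat Y$ solve \eqref{fast} from $Y_{s_i}$, with the respective inputs
\[
\xi'_u=\bar X_u+D_{s_i},\qquad\hat\xi_u=\bar X_{s_i}.
\]
Both inputs are $\cF_{s_i}$-measurable. So Proposition \ref{prop.bias} applies on this interval, with $\cF_{s_i}$ in place of $\cF_0$. Denote the resulting decompositions by $\zeta'+\pi'$ and $\hat\zeta+\hat\pi$. Both $\E_s\zeta'_u$ and $\E_s\hat\zeta_u$ vanish for $s\le s_i\le u<s_{i+1}$. Hence $\zeta'$ and $\hat\zeta$ are mixing on all of $[0,T]$, with constants independent of the partition.

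We modify $\Gamma^\ve_t$ in five stages and record the errors in $L^2$. Here $o(1)$ refers to $\ve\to0$ with the partition fixed.
\begin{enumerate}
\item Replace $(X,Y)$ by $(\xi',Y')$ inside the braces. We have $\|X_u-\xi'_u\|_{L^2}=\|D_{s_i,u}\|_{L^2}\le C\sqrt\ve\,\delta^\beta$. By \eqref{contr}, the same bound holds for $Y_u-Y'_u$. The error is at most $C\delta^\beta$.
\item Discard $\pi'$. By \eqref{bias} with some $\rho'>1/2$, the error is $o(1)$.
\item Replace $\zeta'$ by $\hat\zeta$. Their difference is mixing, and $\|\zeta'_u-\hat\zeta_u\|_{L^2}\le C(\delta^H+\sqrt\ve)$ by \eqref{contr}. By Lemma \ref{lem.mix}, the error is at most $C\delta^{H/2}+o(1)$.
\item Replace $J_u^{-1}$ by $\bar J_{s_i}^{-1}$. Their difference is a weight, since $\bar J$ is $\cF_0$-measurable. Its $L^2$-norm is at most $C\delta^H+o(1)$, uniformly in $u$. By Lemma \ref{lem.mix}, the error is at most $C\delta^{H/2}+o(1)$.
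\item Replace $\hat\zeta_u$ by $f(\bar X_{s_i},Y^\circ_u)-\bar f(\bar X_{s_i})$, where $Y^\circ$ has input $\hat\xi$ and starts from $0$ at time $s_i$. By \eqref{contr}, the two differ by at most $Ce^{-c(u-s_i)/\ve}$ in $L^2$. The error is $o(1)$.
\end{enumerate}
We are left with
\[
\sum_{s_i<t}\bar J_{s_i}^{-1}\,\frac1{\sqrt\ve}\int_{s_i}^{s_{i+1}}\{f(\bar X_{s_i},Y^\circ_u)-\bar f(\bar X_{s_i})\}du .
\]
Given $B$, the summands are independent. By \eqref{frozenclt}, these sums converge in law, jointly in the chosen times and with $B$, to $\sum_{s_i<t}\bar J_{s_i}^{-1}Q(\bar X_{s_i})^{1/2}\hat w_{s_i,s_{i+1}}$. As $\delta\to0$, this tends to $\Gamma_t$ in probability, because $Q$ is continuous. The errors above vanish in the same double limit, which proves Step 2.

\emph{Step 3: identification.} For a continuous path $V$, put
\[
\Psi(V)_t=\bar J_t^{-1}V_t-\int_0^t\bar J_u^{-1}\nabla\bar f(\bar X_u)V_u\,du .
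\]
This expression is continuous in $(\bar X,\bar J,V)$. For fixed $B$, it is an invertible Volterra operator in $V$. By Proposition \ref{prop.J}(i),
\[
\Gamma^\ve_t=J_t^{-1}U^\ve_t-\int_0^tJ_u^{-1}\Bigl(\int_0^1\nabla\bar f(\bar X_u+\tau D_u)d\tau\Bigr)U_u^\ve\,du .
\]
Step 1 and the continuity of $\nabla\bar f$ show that $\|\Gamma^\ve-\Psi(U^\ve)\|_\infty\to0$ in probability. The law of $(B,\bar X,\bar J)$ does not depend on $\ve$. So for any limit point $(B,\bar X,\bar J,U)$ of $(B,\bar X,\bar J,U^\ve)$, Step 2 shows that $(B,\Psi(U))$ has the law of $(B,\Gamma)$. The equation $\Psi(U)=\Gamma$ is exactly \eqref{limit}.
\end{proof}

\section{Optimality}\label{sec6}

\begin{proposition}
Let $H\in(0,1)$, $\theta\in[0,1]$ and $\rho=\min\{\frac12,(1+\theta)H\}$. There is a system driven by a fractional BM with Hurst parameter $H$ which satisfies {\bf (A)}, {\bf (H1)}--{\bf (H5)} and ${\bf (R_\theta)}$, has $\bar f=0$, and has the following property. One coordinate of $\ve^{-\rho}(X_T^\ve-\bar X_T)$ converges in law to
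\[
m_*{\bf 1}_{\{(1+\theta)H\le1/2\}}+Z\,{\bf 1}_{\{(1+\theta)H\ge1/2\}},
\]
where $m_*>0$ is a constant and $Z$ is a non-degenerate centred Gaussian variable. Consequently, the exponent in Theorem \ref{thm.rate} cannot be increased, and the conclusion of Theorem \ref{thm.clt} fails for this system if $(1+\theta)H\le1/2$.
\end{proposition}

\begin{proof}
Let $b$ be a one-dimensional fractional BM. Its lift $B^i_{s,t}=(b_{s,t})^i/i!$ satisfies {\bf (A)} for any $\alpha\in[H/2,H)$. Put $\varphi(z)=|z|^{1+\theta}/(1+z^2)$. With zero initial data, consider
\begin{align*}
dX^{(1)}&=db,&dX^{(2)}&=\{\varphi(X^{(1)}-Y^{(1)})+\sin Y^{(2)}\}dt,\\
dY^{(1)}&=\ve^{-1}(X^{(1)}-Y^{(1)})dt,&dY^{(2)}&=-\ve^{-1}Y^{(2)}dt+\ve^{-1/2}dw .
\end{align*}
Conditions {\bf (H1)}--{\bf (H5)} hold, and so does (a) with $\nu=0$ if $\theta>0$. The measure $\mu^x$ is the product of $\delta_{x^{(1)}}$ and ${\rm Normal}(0,\frac12)$. Hence $\bar f=0$ and $\bar X^{(2)}=0$.

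We have $X^{(1)}_t-Y^{(1)}_t=\int_0^te^{-(t-s)/\ve}db_s$. By self-similarity, this process has the law of $\ve^H(O_{t/\ve}-e^{-t/\ve}O_0)$. Here $O$ is the stationary fractional Ornstein--Uhlenbeck process, which is Gaussian and ergodic \cite{ckm}. Since $|\varphi(z)-|z|^{1+\theta}|\le|z|^{3+\theta}$, the ergodic theorem gives
\[
\ve^{-(1+\theta)H}\int_0^T\varphi(X^{(1)}_t-Y^{(1)}_t)dt\ \longrightarrow\ m_*:=T\,\E|O_0|^{1+\theta}>0
\]
in probability. By \eqref{frozenclt}, $\ve^{-1/2}\int_0^T\sin Y^{(2)}_tdt$ converges in law to a centred Gaussian variable $Z$. Its variance is $2Te^{-1/2}\int_0^\infty\sinh(e^{-r}/2)dr>0$. Adding the two terms gives the stated limit. This limit is never identically zero, and it is not symmetric when $(1+\theta)H=1/2$. The two consequences follow.
\end{proof}

\begin{proposition}
There is a system with smooth coefficients which satisfies {\bf (A)}, {\bf (H1)}--{\bf (H5)} and ${\bf (R_1)}$, and for which $\ve^{-r}\E\|X^\ve-\bar X\|_\infty\to\infty$ for every $r>0$.
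\end{proposition}

\begin{proof}
In dimension one, take $\sigma(x)=\sin x$, $f(x,y)=\tanh y$, $g(x,y)=-y$, $h=0$ and $(x_0,y_0)=(0,1)$. Let $B$ be the lift of $t\mapsto St$, where $\PP(S>s)=e^{-\sqrt s}$ for $s\ge0$. Then $\bar X=0$ and
\[
\dot X^\ve_t=\tanh(e^{-t/\ve})+S\sin X^\ve_t .
\]
The solution is non-negative. Let $\ve\le T/2$ and suppose that $\|X^\ve\|_\infty\le1$. Then $X^\ve_\ve\ge c\ve$ and $\dot X^\ve\ge SX^\ve/2$, so that $1\ge c\ve e^{ST/4}$. For small $\ve$, it follows that $\|X^\ve\|_\infty>1$ whenever $S>C\log(1/\ve)$. Hence
\[
\E\|X^\ve-\bar X\|_\infty\ge\exp\bigl(-\sqrt{C\log(1/\ve)}\bigr),
\]
which decays more slowly than every power of $\ve$.
\end{proof}

\end{document}
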